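\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Th}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Def}[Lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Spreading, grounding and extinction in a shifting two-patch habitat:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouhours and Giletti described the fate of a population with monostable growth whose habitat recedes at a constant speed. They found three speed ranges, and sharp thresholds with respect to the initial datum and to the speed. We give a short proof of their three theorems, with no zero number argument and no phase plane construction of ground states. A solution which does not spread stays below an explicit barrier. This bounds a weighted energy from below, even at the linear speed, and convergence follows. Sharpness in the initial datum comes from a Wronskian identity. One assertion, extinction at all speeds above the threshold, was originally proved under an unstated monotonicity condition, which is automatic for data below the carrying capacity. We keep this condition for that assertion only, and show by a counterexample that it cannot be dropped.
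\end{abstract}

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{fixed}
\partial_t u-\partial_{xx}u=f(x-ct,u)\quad (t>0,\ x\in\R),\qquad u(0,\cdot)=u_0,
\end{equation}
with a speed $c\ge0$ and the reaction term
\[
f(z,s)=\begin{cases}-s&\text{if }z<0,\\ g(s)&\text{if }z\ge0.\end{cases}
\]
The function $g$ belongs to $C^{1,r}_{loc}(\R)$ for some $r\in(0,1]$, and
\begin{equation}\label{mono}
g(0)=g(1)=0,\qquad g>0\text{ in }(0,1),\qquad g<0\text{ outside }[0,1],\qquad g'(1)<0<g'(0).
\end{equation}
Unless otherwise stated, $u_0$ is \emph{admissible}: bounded, nonnegative, compactly supported and not almost everywhere zero.

The equation models a species whose habitat $\{x\ge ct\}$ retreats under climate change. For growth terms of KPP type, survival in a moving habitat is decided by a linear problem and does not depend on $u_0$ \cite{BDNZ,BR,LBSF}. Assumption \eqref{mono} also allows a weak Allee effect, that is, $g(s)/s$ need not be largest at $s=0$. Bounded habitats with general growth terms were studied by Bouhours and Nadin \cite{BN}. Problem \eqref{fixed} was analysed by Bouhours and Giletti \cite{BG1}, who found threshold phenomena like those known for homogeneous bistable equations \cite{DM,MZ,P,Z}. Our aim is to simplify their proof.

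In a later paper \cite{BG2}, the same authors used comparison and sliding methods to treat more general habitats in any dimension, assuming that $f$ is nondecreasing in $z$. The theorems there do not contain those of \cite{BG1}: they do not assert that threshold solutions converge, and the families of initial data must have strictly increasing supports. We prove the stronger statements of \cite{BG1}.

We work with the variable $z=x-ct$, in which the equation reads
\begin{equation}\label{eq}
\partial_tu=\cL u+f(z,u),\qquad \cL:=\partial_{zz}+c\,\partial_z .
\end{equation}
Solutions are bounded, $C^1$ in $z$ for $t>0$, and classical away from $z=0$. We use freely the comparison and strong maximum principles, parabolic estimates, and the monotone convergence to a steady state of a solution which starts from a stationary sub- or supersolution. We also use continuous dependence: if the speeds converge and uniformly bounded data converge in $L^1$, then the solutions converge locally uniformly in $(0,\infty)\times\R$.

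\subsubsection*{Notation and classical facts}

Put $c_0=2\sqrt{g'(0)}$, and let $c^*\ge c_0$ be the minimal wave speed of $\partial_tv=\partial_{xx}v+g(v)$. The inequality may be strict \cite{HR}. We need three classical facts about this homogeneous equation, for which see Aronson and Weinberger \cite{AW}.
\begin{enumerate}
\item[(A1)] If $c\ge c^*$, the equation $\cL V+g(V)=0$ has a solution on $\R$ with $V'<0$, $V(-\infty)=1$ and $V(+\infty)=0$. The ratios $V'/(1-V)$ and $V'/V$ have finite negative limits at $-\infty$ and $+\infty$ respectively.
\item[(A2)] If $0<c<c^*$, the same equation has a solution $\phi$ on some interval $[0,L]$ with $\phi(0)=\phi(L)=0$ and $0<\phi<1$ in $(0,L)$.
\item[(A3)] If $0\le c<c^*$, any solution of $\partial_tv=\cL v+g(v)$ with $0\le v\le1$ and $v(0,\cdot)\not\equiv0$ tends to $1$ locally uniformly as $t\to\infty$.
\end{enumerate}

Let $M=\max\{1,\|u_0\|_\infty\}$, let $[-R,R]$ contain the support of $u_0$, and set
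\[
\Lambda=\sup_{s>0}\frac{g(s)}s,\qquad \mu=\sqrt{1+\frac{c^2}4}-\frac c2\in(0,1].
\]
Then, for $t>0$ and $z\in\R$,
\begin{gather}
0<u(t,z)\le M,\qquad \limsup_{t\to\infty}\ \sup_{\R}u(t,\cdot)\le1,\label{top}\\
u(t,z)\le Me^{\mu(z+R)},\label{left}\\
u(t,z)\le Me^{(\Lambda+\lambda^2)t-\lambda(z-R)}\quad\text{for every }\lambda>0.\label{right}
\end{gather}
For \eqref{top}, which does not require compact support, compare $u$ with the solution of $m'=\max\{g(m),-m\}$, $m(0)=M$. The right side of \eqref{left} solves \eqref{eq} for $z<-R$ and is at least $M$ elsewhere. The right side of \eqref{right} is a supersolution.

\subsection{Main results}

By a \emph{steady state} we mean a bounded nonnegative stationary solution of \eqref{eq}. A positive steady state $p$ with $p(-\infty)=0$ is an \emph{invasion state} if $p(+\infty)=1$, and a \emph{ground state} if $p(+\infty)=0$. A ground state is \emph{critical} if its value at $0$ is the largest among all ground states. We shall see that there is at most one invasion state and at most one critical ground state. Their existence, when the theorems call for it, will come out of the proofs.

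\begin{Def}
As $t\to\infty$, we speak of \textbf{extinction} if $u(t,\cdot)\to0$ uniformly, of \textbf{grounding} if $u(t,\cdot)$ tends uniformly to the critical ground state, and of \textbf{spreading} if $u(t,\cdot)$ tends locally uniformly to the invasion state.
\end{Def}

The next three results are Theorems 1.2--1.4 of \cite{BG1}. The first separates three ranges of speeds.

\begin{Th}\label{th:regime}
\begin{enumerate}[$(i)$]
\item If $0\le c<c_0$, every admissible datum leads to spreading.
\item If $c_0\le c<c^*$, there are two ordered admissible data such that the larger leads to spreading and the smaller to extinction.
\item If $c\ge c^*$, every admissible datum leads to extinction.
\end{enumerate}
\end{Th}

In the middle range, the transition between the two outcomes is sharp.

\begin{Th}\label{th:data}
Let $c_0\le c<c^*$. Let $(u_{0,\sigma})_{\sigma>0}$ be admissible data, continuous in $L^1(\R)$ with respect to $\sigma$, such that $u_{0,\sigma}\le u_{0,\sigma'}$ and $u_{0,\sigma}\ne u_{0,\sigma'}$ in $L^1(\R)$ when $\sigma<\sigma'$. There is $\sigma^*\in[0,\infty]$ such that $\sigma<\sigma^*$ gives extinction and $\sigma>\sigma^*$ gives spreading. If $0<\sigma^*<\infty$, then $\sigma=\sigma^*$ gives grounding.
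\end{Th}

In the last theorem the datum is fixed and the speed varies.

\begin{Th}\label{th:speed}
Each admissible $u_0$ has a threshold speed $c(u_0)\in[c_0,c^*]$ with the following properties.
\begin{enumerate}[$(i)$]
\item The solution spreads if $c<c(u_0)$.
\item It goes extinct if $c>c(u_0)$, provided that
\begin{equation}\label{H}
g(s)\ge-s\quad\text{for }0\le s\le\|u_0\|_\infty .
\end{equation}
\item Let $c=c(u_0)$. If $c>c_0$, then $c<c^*$ and the outcome is grounding. If $c=c_0<c^*$, it is grounding or extinction, and each occurs for some $u_0$. If $c=c_0=c^*$, it is extinction.
\end{enumerate}
\end{Th}

Condition \eqref{H} holds whenever $u_0\le1$. It is absent from the statement in \cite{BG1}, but the proof in Section 5.2 of that paper uses that $f$ is nondecreasing in $z$, which on the range of the solution is exactly \eqref{H}. Without it, assertion $(ii)$ is false.

\begin{Prop}\label{counter}
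Suppose that $c_0\le c_1<c_2<c^*$. One can modify $g$ in $(1,\infty)$, preserving its regularity and \eqref{mono}, so that some admissible datum leads to extinction for $c=c_1$ and to spreading for $c=c_2$.
\end{Prop}

Let us compare the two proofs. In \cite{BG1}, all ground states and their asymptotics are first obtained in the phase plane. One zero number argument shows that a solution which does not spread is uniformly small far to the right, and a second one gives convergence. Sharpness is then derived by comparing solutions shifted in space and time, as in \cite{DM}.

We replace the first zero number argument by a limit of translates and a compactly supported subsolution; these are standard tools, also present in \cite{BG2}. We replace the second by the weighted energy of \cite{FM,M}, which was applied to moving habitats in \cite{BN}. It is remarked in \cite{BG1} that the energy would give convergence for $c>c_0$, but the method is set aside there because of the case $c=c_0$. Our observation is that in this case the quadratic part of the energy is still nonnegative, and the remainder is integrable. For sharpness we use the linear instability of the limit, an idea found in \cite{MZ,P} for homogeneous equations.

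From \cite{BG1} we retain the passage from uniform smallness to an exponential bound, the scheme for proving that spreading and extinction are stable, and the comparison between speeds. Our barriers are variants of those used there for $c=c_0$. Here they serve for all $c\ge c_0$ at once, and they also identify the critical ground state.

\bigskip
\noindent\textbf{\underline{Organisation of the paper}}
\medskip

Section~\ref{sec:steady} collects what we need about steady states. Section~\ref{sec:spread} shows that a solution either spreads or remains confined near the edge of the habitat. Section~\ref{sec:conv} proves that confined solutions converge, and completes the proof of Theorem~\ref{th:regime}. Theorems~\ref{th:data} and~\ref{th:speed} are proved in Section~\ref{sec:sharp}. The Appendix, which is not used elsewhere, contains the counterexample.

\section{Steady states in the moving frame}\label{sec:steady}

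\subsection{Shape and height}

\begin{Prop}\label{shape}
A nonzero steady state $p$ satisfies $0<p<1$, equals $p(0)e^{\mu z}$ for $z\le0$, and is determined by $p(0)$. It is either an invasion state or a ground state. In the second case it has a single critical point $z_p>0$, and $0<-p'\le cp$ in $(z_p,\infty)$.

If two such states satisfy $p_1(0)<p_2(0)$, then $\sup p_1<\sup p_2$. In particular there is at most one invasion state.
\end{Prop}

\begin{proof}
Boundedness gives $p=p(0)e^{\mu z}$ for $z\le0$, so $p(0)$ determines $p$. We have $p\le1$ by \eqref{top}, and then $0<p<1$ by ODE uniqueness. For $z>0$ we have $(e^{cz}p')'=-e^{cz}g(p)<0$, so $p'$ vanishes at most once and is negative afterwards. Thus $p$ has a limit at $+\infty$, which is a zero of $g$. This gives the alternative. The function $p'+cp$ decreases for $z>0$, and if it became negative then so would $p$. Hence $-p'\le cp$.

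Let $\alpha_i=p_i(0)$. On the increasing part of $p_i$ in $z\ge0$, write $p_i'=y_i(p_i)$. Then $y_i(\alpha_i)=\mu\alpha_i$ and $y_i'=-c-g/y_i<0$. If $\sup p_1\ge\sup p_2$, both $y_i$ are defined and positive on $I=[\alpha_2,\sup p_2)$, and
\[
y_1(\alpha_2)<\mu\alpha_1<y_2(\alpha_2),\qquad (y_2-y_1)'=\frac{g}{y_1y_2}\,(y_2-y_1).
\]
So $y_2-y_1$ is positive and increasing on $I$, which contradicts $\inf_Iy_2=0$.
\end{proof}

\subsection{Barriers and fast ground states}

Let $c\ge c_0$. There is $K>0$, depending only on $g|_{[0,1]}$, such that
\begin{equation}\label{holder}
g'(s)\le\frac{c^2}4+Ks^r\quad(0\le s\le1),\qquad\text{and hence}\qquad g(s)\le\frac{c^2}4s+Ks^{1+r}\quad(s\ge0).
\end{equation}
For $\gamma\in\{\frac12,\frac34\}$, define a positive $C^1$ function $B_\gamma$ by
\begin{equation}\label{B}
B_\gamma(z)=\begin{cases}e^{\gamma z}e^{-cz/2},&z<0,\\ (1+z)^\gamma e^{-cz/2},&z\ge0,\end{cases}
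\qquad\text{so that}\qquad
\frac{\cL B_\gamma}{B_\gamma}+\frac{c^2}4=\begin{cases}\gamma^2,&z<0,\\ -\dfrac{\gamma(1-\gamma)}{(1+z)^2},&z\ge0.\end{cases}
\end{equation}
Second derivatives at $z=0$ are taken from the right. Fix $\eps_0>0$, independent of $c$, such that
$K\eps_0^r(1+z)^{2+r}e^{-rc_0z/2}<\frac3{16}$ for all $z\ge0$. Since $\gamma^2<1$ and $\gamma(1-\gamma)\ge\frac3{16}$, formulas \eqref{holder} and \eqref{B} give
\begin{equation}\label{super}
\cL(\eps B_\gamma)+f(z,\eps B_\gamma)<0\quad\text{in }\R,\qquad\text{for }0<\eps\le\eps_0 .
\end{equation}
Since $\mu+c/2\ge1$, we also have
\begin{equation}\label{ratio}
\frac{e^{\mu z}}{B_{3/4}(z)}\le e^{z/4}\quad(z\le0),\qquad \frac{B_{1/2}(z)}{B_{3/4}(z)}=(1+z)^{-1/4}\quad(z\ge0).
\end{equation}
We call a ground state $P$ \emph{fast} if $P=O(B_{1/2})$ as $z\to+\infty$.

\begin{Prop}\label{fast}
If $c\ge c_0$ and $P$ is a fast ground state, then $c<c^*$ and $P$ is critical. In particular no other ground state is fast.
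\end{Prop}

\begin{proof}
Suppose that one of the two conclusions fails. Then $\cL\phi+g(\phi)=0$ has a solution on a closed half-line which decreases from $\max P$ to $0$, with $\phi'<0$ throughout. Indeed, if $c\ge c^*$ take a piece of the wave $V$. If a ground state $p$ has $p(0)>P(0)$, then $\max p>\max P$ by Proposition~\ref{shape}, and we take a piece of $p$.

The orbit of $\phi$ starts below the point $(\max P,0)$. As orbits do not cross, it stays below the decreasing branch of $P$. That is, $\phi'(x)<P'(z)$ whenever $\phi(x)=P(z)$ and $z\ge z_P$.

Given $Z>z_P$, translate $\phi$ so that $\phi(Z)=P(Z)$. The difference $d=P-\phi$ has positive derivative at each of its zeros in $[Z,\infty)$, so $0<d<P$ in $(Z,\infty)$. By \eqref{ratio}, the ratio $d/B_{3/4}$ attains a positive maximum at some $z>Z$. At that point
\[
-\frac{c^2}4-KP^r\le-\frac{g(P)-g(\phi)}{P-\phi}=\frac{\cL d}{d}\le\frac{\cL B_{3/4}}{B_{3/4}}=-\frac{c^2}4-\frac3{16(1+z)^2}.
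\]
Since $P$ decays exponentially, this is impossible for large $Z$.
\end{proof}

\section{Large-time behaviour: spreading or confinement}\label{sec:spread}

We say that a solution is \emph{confined} if
\[
\lim_{z\to+\infty}\ \sup_{t\ge0}u(t,z)=0 .
\]
A confined solution clearly does not spread. In this section we prove the converse.

\subsection{In the case $0\le c<c^*$}

A \emph{$c$-bump} is a continuous function $\phi:\R\to[0,1)$ which is positive exactly on an interval $(0,L)$ and satisfies $\phi''+c\phi'+g(\phi)\ge0$ there. Its translates to the right are subsolutions of \eqref{eq}. For $0<c<c^*$, a $c$-bump is given by (A2). For $0\le c<c_0$ there are arbitrarily small ones on a fixed interval, namely
\begin{equation}\label{sine}
\phi(z)=\eps e^{-cz/2}\sin(\omega z)\,\one_{[0,\pi/\omega]}(z),
\end{equation}
where $\omega>0$ satisfies $c^2/4+\omega^2<g'(0)$ and $\eps>0$ is small.

\begin{Prop}\label{escape}
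If $0\le c<c^*$ and $u$ is not confined, then $u$ spreads.
\end{Prop}

\begin{proof}
There are $\eps>0$ and points $(t_n,z_n)$ with $z_n\to+\infty$ and $u(t_n,z_n)\ge\eps$. By \eqref{right}, $t_n\to\infty$. Along a subsequence, $u(t_n+t,z_n+z)$ converges locally uniformly to a solution $v$ of $\partial_tv=\cL v+g(v)$, with $v(0,0)\ge\eps$ and, by \eqref{top}, $0\le v\le1$. Let $\phi$ be a $c$-bump. By (A3), at some time $v>\max\phi$ on $[0,L]$. Hence $u(T,\cdot)\ge\phi(\cdot-a)$ for some $T,a>0$.

From time $T$ on, $u$ lies between the solutions starting from $\phi(\cdot-a)$ and from $M$. These converge monotonically and locally uniformly to steady states $p$ and $\bar p$, with $\phi(\cdot-a)\le p\le\bar p$. The set of $b\ge a$ such that $p\ge\phi(\cdot-b)$ is closed. It is also open in $[a,\infty)$, because the strong maximum principle makes the inequality strict. So it is all of $[a,\infty)$, and neither $p$ nor $\bar p$ tends to $0$ at $+\infty$. By Proposition~\ref{shape}, both are the invasion state.
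\end{proof}

\begin{Lemma}\label{bump}
Let $c<c'<c^*$ and let $\phi$ be a $c'$-bump. If $u(T,\cdot)\ge\phi(\cdot-a)$ for some $T,a\ge0$, then $u$ spreads.
\end{Lemma}

\begin{proof}
For $t\ge T$, $u$ lies above the subsolution $\phi\big(z-a-(c'-c)(t-T)\big)$, so it is not confined.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:regime}$(i)$]
Take $c'\in(c,c_0)$. The positive function $u(1,\cdot)$ lies above a small $c'$-bump of the form \eqref{sine}, and Lemma~\ref{bump} applies.
\end{proof}

\subsection{In the case $c\ge c^*$}

\begin{Prop}\label{wave}
If $c\ge c^*$, every solution is confined.
\end{Prop}

\begin{proof}
We compare $u$ with the wave $V$. Since $u$ may exceed $1$, we correct the wave in the manner of Fife and McLeod \cite{FM}, in multiplicative form (compare \cite{CG}).

Choose $\eta>0$ with $g(s)\ge-s$ on $[0,1+2\eta]$, so that $f\le g$ for these values. Choose $T>0$ with $u(T,\cdot)\le1+\eta$. The solution of $m'=g(m)$, $m(T)=1+2\eta$, decreases exponentially to $1$. The function $\bar u=m(t)V(z-\xi(t))$ satisfies
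\[
\partial_t\bar u-\cL\bar u-g(\bar u)=m\xi'|V'|+Q(V),\qquad Q(s):=g(m)s+mg(s)-g(ms).
\]
Here $Q(0)=Q(1)=0$, and $Q'(s)=g(m)+m\big(g'(s)-g'(ms)\big)=O\big((m-1)^r\big)$ uniformly on $[0,1]$. By (A1), $\min\{V,1-V\}/|V'|$ is bounded. Therefore $|Q(V)|\le C(m-1)^r|V'|$ for some constant $C$. With $\xi'=C(m-1)^r$, the function $\bar u$ is a supersolution of \eqref{eq} for $t\ge T$, and $\xi$ is bounded.

By \eqref{right} and (A1), $u(T,\cdot)\le V$ on some half-line $[Z,\infty)$. If $\xi(T)\ge0$ is large, we also have $\bar u(T,\cdot)\ge1+\eta$ on $(-\infty,Z]$. Then $u\le\bar u$ at time $T$, hence for all $t\ge T$. The times $t\le T$ are covered by \eqref{right}.
\end{proof}

\section{Exponential bound and convergence of confined solutions}\label{sec:conv}

\subsection{The trichotomy}

\begin{Prop}\label{tri}
Suppose that $u$ does not spread. Then $c\ge c_0$, $u$ is confined, and there is $C$ such that
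\begin{equation}\label{bound}
u(t,z)\le CB_{1/2}(z)\qquad(t\ge0,\ z\ge0).
\end{equation}
Moreover, either extinction or grounding occurs. In the second case $c<c^*$ and the limit is fast.
\end{Prop}

\begin{proof}
The first two claims were proved in Section~\ref{sec:spread}. Choose $Z>R$ such that $u(t,Z)\le\eps_0$ for all $t$. By \eqref{super} and comparison on $(Z,\infty)$, we have $u(t,z)\le\eps_0B_{1/2}(z-Z)$ there. Together with $u\le M$, this gives \eqref{bound}.

The function $w=e^{cz/2}u$ solves
\[
\partial_tw-\partial_{zz}w=e^{cz/2}f(z,u)-\frac{c^2}4w .
\]
By \eqref{left} and \eqref{right}, both $w$ and the right side are bounded in $L^2(\R)$ on bounded time intervals. The $L^2$ theory of the heat equation gives $w\in L^2_{loc}((0,\infty);H^2(\R))$ and $\partial_tw\in L^2_{loc}((0,\infty);L^2(\R))$. So, with $F(z,s)=\int_0^sf(z,\tau)\,d\tau$, the energy
\[
E(t)=\int_\R\Big\{\frac12(\partial_zw)^2+e^{cz}\Big(\frac{c^2}8u^2-F(z,u)\Big)\Big\}\,dz
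\]
is locally absolutely continuous for $t>0$, and $E'=-\int_\R(\partial_tw)^2dz$. The integrand of $E$ is nonnegative for $z<0$. Using \eqref{holder} and \eqref{bound} for $z>0$, we get a lower bound independent of $t$:
\[
E(t)\ge-K\int_0^\infty e^{cz}u^{2+r}\,dz\ge-KC^{2+r}\int_0^\infty(1+z)^{1+r/2}e^{-rcz/2}\,dz>-\infty .
\]
Hence $\int_1^\infty\!\int_\R e^{cz}(\partial_tu)^2\,dz\,dt<\infty$.

It follows that every limit of $u(t_n+\cdot,\cdot)$ with $t_n\to\infty$ is a steady state. By \eqref{bound} it is $0$ or a fast ground state. By Proposition~\ref{fast}, a fast ground state is the critical one and requires $c<c^*$. Finally, $\{u(t,\cdot):t\ge1\}$ is relatively compact in the uniform norm, by parabolic estimates, \eqref{left} and \eqref{bound}. Its set of limit points as $t\to\infty$ is therefore nonempty and connected. Having at most two elements, it has exactly one.
\end{proof}

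\subsection{Extinction of small solutions}

\begin{Lemma}\label{trap}
If $c\ge c_0$ and $u(T,\cdot)\le\eps_0B_{3/4}$ for some $T\ge0$, then $u$ goes extinct.
\end{Lemma}

\begin{proof}
By \eqref{super} the inequality persists for $t\ge T$, so $u$ does not spread. If it does not go extinct, it converges to a fast ground state $P\le\eps_0B_{3/4}$. By \eqref{ratio}, $P/B_{3/4}$ vanishes at $\pm\infty$, so it attains a maximum $\eps\in(0,\eps_0]$. At a point where $P$ touches $\eps B_{3/4}$ from below,
\[
\cL(\eps B_{3/4})+f(z,\eps B_{3/4})\ge\cL P+f(z,P)=0,
\]
contrary to \eqref{super}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:regime}$(ii)$ and $(iii)$]
Part $(iii)$ follows from Propositions~\ref{wave} and~\ref{tri}. For $(ii)$, take $c'\in(c,c^*)$ and a $c'$-bump with support $[0,L]$. The data
\begin{equation}\label{family}
u_{0,\sigma}=\frac{\sigma}{1+\sigma}\,\one_{[0,L]}
\end{equation}
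lead to spreading for large $\sigma$ by Lemma~\ref{bump}, and to extinction for small $\sigma$ by Lemma~\ref{trap}.
\end{proof}

\section{Sharp transitions}\label{sec:sharp}

Both threshold theorems rest on the stability of spreading and of extinction.

\begin{Prop}\label{open}
Let $c_n\to c$, and let $u_{0,n}\to u_0$ in $L^1(\R)$ be admissible data with common bounds $M$ and $R$. Denote the corresponding solutions by $u_n$ and $u$.
\begin{enumerate}[$(i)$]
\item If $u$ spreads, so does $u_n$ for large $n$.
\item If $u$ goes extinct and $c_n\ge c_0$, then $u_n$ goes extinct for large $n$.
\end{enumerate}
\end{Prop}

\begin{proof}
$(i)$ We have $c<c^*$. Take $c'\in(c,c^*)$ and a $c'$-bump $\phi$. As the invasion state tends to $1$, there are $T,a>0$ with $u(T,\cdot)>\max\phi$ on $[a,a+L]$. For large $n$ the same holds for $u_n$, and $c_n<c'$. Lemma~\ref{bump} applies.

$(ii)$ By \eqref{left}, \eqref{bound} and \eqref{ratio}, $u/B_{3/4}\to0$ as $|z|\to\infty$, uniformly in $t$. Since $u$ goes extinct, $\sup_\R u(T,\cdot)/B_{3/4}<\eps_0$ for some $T>0$. Let $B^n_{3/4}$ be the barrier for the speed $c_n$. The ratios $u_n(T,\cdot)/B^n_{3/4}$ converge locally uniformly to $u(T,\cdot)/B_{3/4}$. By \eqref{left}, \eqref{right} and \eqref{ratio}, they vanish at $\pm\infty$ uniformly in $n$. So they are less than $\eps_0$ for large $n$, and Lemma~\ref{trap} applies.
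\end{proof}

\subsection{Threshold in the initial datum}

\begin{Lemma}\label{unstable}
Grounding cannot occur for both of two distinct solutions $u\le\tilde u$.
\end{Lemma}

\begin{proof}
Suppose that both converge to the critical ground state $P$, which is fast by Proposition~\ref{tri}. For $\delta\ge0$, let $\psi_\delta$ solve
\[
\cL\psi_\delta+\big(g'(P)-\delta\big)\psi_\delta=0\quad\text{in }(0,\infty),\qquad\psi_\delta(0)=0,\quad\psi_\delta'(0)=1 .
\]
We claim that $\psi_0$ takes negative values. Otherwise $\psi_0>0$ in $(0,\infty)$, since its zeros are simple. The function $q=-P'$ solves the same equation as $\psi_0$, and $q(z_P)=0<q'(z_P)$. So the Wronskian $e^{cz}(\psi_0q'-\psi_0'q)$ is a positive constant $k$. For $z>z_P$ we have $0<q\le cP=O(B_{1/2})$, and therefore
\[
\Big(\frac{\psi_0}q\Big)'=-\frac{ke^{-cz}}{q^2}\le-\frac{k'}{1+z}
\]
with $k'>0$. Thus $\psi_0/q\to-\infty$, a contradiction. This proves the claim.

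By continuity, there is $\delta>0$ such that $\psi_\delta$ has a first zero $Z>0$. The difference $d=\tilde u-u$ is positive for $t>0$. For $z>0$ it solves $\partial_td=\cL d+b(t,z)d$, where $b(t,\cdot)\to g'(P)$ uniformly. Choose $T>0$ such that $b\ge g'(P)-\delta$ for $t\ge T$, and then $\eps>0$ such that $d(T,\cdot)\ge\eps\psi_\delta$ on $[0,Z]$. By comparison, $d\ge\eps\psi_\delta$ on $[0,Z]$ for all $t\ge T$. This contradicts $d\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:data}]
A solution below one that goes extinct also goes extinct. A solution above one that spreads is not confined, so it spreads. Proposition~\ref{open} applies near each $\sigma$, because the nearby data lie below $u_{0,\sigma+1}$. Hence the sets of parameters giving extinction and spreading are $(0,\sigma_*)$ and $(\sigma^*,\infty)$, with $0\le\sigma_*\le\sigma^*\le\infty$. Every other $\sigma\in(0,\infty)$ gives grounding, by Proposition~\ref{tri}. By Lemma~\ref{unstable} there is at most one such $\sigma$, so $\sigma_*=\sigma^*$.
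\end{proof}

\subsection{Threshold in the speed}

\begin{proof}[Proof of Theorem~\ref{th:speed}]
Write $u^c$ for the solution of \eqref{eq} with speed $c$ and datum $u_0$. The set of speeds for which $u^c$ does not spread is closed, by Proposition~\ref{open}$(i)$. By Theorem~\ref{th:regime} it contains $c^*$ and lies in $[c_0,\infty)$. Let $\bar c=c(u_0)$ be its minimum. Then $(i)$ holds, and $u^{\bar c}$ is confined.

Let $c>\bar c$ and assume \eqref{H}. Then $f(x-ct,s)\le f(x-\bar ct,s)$ for $t\ge0$ and $0\le s\le M$. Comparison in \eqref{fixed}, evaluated at $x=ct$, gives
\[
u^c(t,0)\le u^{\bar c}\big(t,(c-\bar c)t\big)\longrightarrow0\qquad\text{as }t\to\infty .
\]
This excludes spreading and grounding, so $(ii)$ follows from Proposition~\ref{tri}.

At the speed $\bar c$, Proposition~\ref{tri} leaves extinction or grounding, the latter only if $\bar c<c^*$. If $\bar c>c_0$, extinction would extend to slightly smaller speeds by Proposition~\ref{open}$(ii)$, contrary to $(i)$. It remains to see that both outcomes occur when $\bar c=c_0<c^*$. For $c=c_0$, the family \eqref{family} has a threshold $\sigma^*\in(0,\infty)$. Thus $c(u_{0,\sigma})=c_0$ for all $\sigma\le\sigma^*$, with extinction for $\sigma<\sigma^*$ and grounding for $\sigma=\sigma^*$.
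\end{proof}

\appendix
\section{Appendix: proof of Proposition~\ref{counter}}

We make overcrowding so costly that a very dense population dies faster in the right patch than in the left one. A faster shift can then shelter part of it.

For $N\ge2$, replace $g$ by a $C^{1,r}_{loc}$ function which equals $g$ on $(-\infty,1]$, takes values in $[-N,0)$ on $(1,2)$, and equals $-N$ on $[2,\infty)$. The constants $c_0$, $c^*$, $\Lambda$, $\eps_0$ and the bumps do not change. Let $U\in C^1(\R)$ vanish for $z\le0$ and solve $U''+c_1U'=1$ for $z>0$. Then $0<U\le z^2/2$ for $z>0$, and $U\sim z^2/2$ as $z\to0^+$. We take
\[
u_0=N\,U\,\one_{[0,\ell]},\qquad 0<\ell\le1,
\]
and choose first $\ell$, then $N$.

\medskip
\noindent\emph{Step 1: extinction at $c=c_1$, for small $\ell$ and all $N$.} The function
\[
v(t,z)=\min\Big\{U(z),\ \tfrac12(2\ell-z)_+^2,\ (\ell^2-t)_+\Big\}
\]
is positive exactly in $D=[0,\ell^2)\times(0,2\ell)$, and $Nv(0,\cdot)\ge u_0$. Each function $v_i$ in the minimum satisfies $(\partial_t-\cL)v_i\ge-\one_{\{v_i>0\}}$. By Kato's inequality, $(\partial_t-\cL)v\ge-\one_D$ in the weak sense. Next,
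\[
\zeta(t,z)=\frac{A\ell e^{\Lambda t}}{\sqrt{t+\ell^2}}\exp\Big(-\frac{(z+c_1t)^2}{4(t+\ell^2)}\Big),\qquad A=3e^{(2+c_1)^2/4},
\]
solves $\partial_t\zeta=\cL\zeta+\Lambda\zeta$, and $\zeta\ge2$ in $D$. So $f(z,Nv+\zeta)$ equals $-N$ in $D$ and is at most $\Lambda\zeta$ elsewhere. Hence $Nv+\zeta$ is a supersolution, and
\[
u(1,z)\le\zeta(1,z)\le A\ell e^{\Lambda}e^{-(z+c_1)^2/8}.
\]
Fix $\ell$, independently of $N$, so small that the right side is at most $\eps_0B_{3/4}(z)$ on $\R$. Lemma~\ref{trap} gives extinction.

\medskip
\noindent\emph{Step 2: at $c=c_2$, a mass of order $N$ reaches the left patch.} Let $\hat u(t,x)=u(t,x-c_2t)$ be the solution of \eqref{fixed}. Since $\hat u\le N$, we have $(\partial_t-\partial_{xx})\hat u\ge-N$. Let $H$ solve the heat equation with datum $U\one_{(\ell,\infty)}$. In $\{x>c_1t\}$ we have $(\partial_t-\partial_{xx})\,U(x-c_1t)=-1$. The maximum principle, for functions of polynomial growth, gives in this region
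\[
\hat u(t,x)/N\ge U(x-c_1t)-H(t,x).
\]
At $x=c_2t$ and as $t\to0$, the first term on the right is equivalent to $(c_2-c_1)^2t^2/2$, while the second is exponentially small. So there are $t_0,\kappa>0$, independent of $N$, such that $u(t_0,z)\ge\kappa N$ for $-\kappa\le z\le0$. Compare $u$ with the solution of the linear equation in $\{z<0\}$ which starts from $\kappa N\one_{[-\kappa,0]}$ at time $t_0$ and vanishes at $z=0$. We obtain
\begin{equation}\label{large}
u\to\infty\quad\text{as }N\to\infty,\quad\text{locally uniformly in }(t_0,\infty)\times(-\infty,0).
\end{equation}

\medskip
\noindent\emph{Step 3: spreading at $c=c_2$, for large $N$.} Take $c'\in(c_2,c^*)$ and a $c'$-bump $\phi$ with support $[0,L]$. Put $t_1=t_0+2$ and $t_2=t_1+L/(c'-c_2)$. Let $\chi$ be the bounded solution of $\partial_t\chi=\cL\chi-\chi$ for $t,z>0$, with $\chi(0,\cdot)=0$ and $\chi(\cdot,0)=1$. It takes values in $[0,1]$ and is nondecreasing in $t$, and $\chi(1,\delta)>\max\phi$ for some $\delta>0$.

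By \eqref{large}, for large $N$ we have $u(t,-\delta)\ge1$ for $t\in[t_1-1,t_2]$. Since $f(z,s)\ge-s$ for $s\in[0,1]$, the function $\chi(t-t_1+1,z+\delta)$ is a subsolution in $\{z>-\delta\}$. Hence $u(t,0)>\max\phi$ for $t\in[t_1,t_2]$. Comparison in $\{z>0\}$ now gives
\[
u(t,z)\ge\phi\big(z+L-(c'-c_2)(t-t_1)\big)\qquad(t_1\le t\le t_2,\ z\ge0).
\]
Thus $u(t_2,\cdot)\ge\phi$, and $u$ spreads by Lemma~\ref{bump}. \qed

\end{document}
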